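# A pigeonhole proof that split-F-regular monoid algebras are finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Schwede and Tucker proved that a submonoid $S$ of a lattice is finitely generated whenever $k[S]$ is split-$F$-regular. We give a self-contained proof of less than a page, with no convex geometry. One Frobenius splitting and one use of the pigeonhole principle show that every long element of $S$ is a sum of two shorter elements. The method also gives an asymptotically sharp bound on the size of the generators.

## 1. Introduction

Let $k$ be any field of characteristic $p>0$. A domain $R$ of characteristic $p$, not assumed Noetherian, is **split-$F$-regular** if for every nonzero $h\in R$ there are a power $q=p^e>1$ and an additive map $\varphi\colon R\to R$ such that
$$
\varphi(h)=1,\qquad \varphi(f^qg)=f\varphi(g)\quad\text{for all } f,g\in R.
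$$
This is the same as an $R$-linear map $R^{1/q}\to R$ sending $h^{1/q}$ to $1$. We say that $h$ *splits at level $q$*.

**Theorem 1** (Datta–Schwede–Tucker [DST, Main Theorem]). *Let $S$ be a submonoid of a free abelian group of finite rank. If $k[S]$ is split-$F$-regular, then $S$ is a finitely generated monoid and $k[S]$ is a finitely generated $k$-algebra.*

### Previous work

Theorem 1 supports the conjecture, recorded in [DST], that split-$F$-regular subalgebras of a function field over a perfect field are Noetherian. Datta and Smith [DS] had earlier proved the case of valuation rings.

The only earlier proof of Theorem 1 that I know is the original one [DST, §§2–3]. It has the following stages.

1. Normality of $k[S]$ and Carathéodory's theorem identify $S$ with the set of lattice points of a convex cone.
2. A Diophantine density theorem [BCHM, Lemma 3.7.6] is used to show that this cone is closed, that its lineality space is rational, and that its pointed quotient has rational extremal rays.
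3. An induction on dimension shows that the dual cone has rational extremal rays.
4. A second induction, through affine hyperplane sections and faces of polytopes, shows that extremal rays cannot accumulate.
5. Gordan's lemma gives finite generation.

### What is new

We prove Theorem 1 in full without any of these five stages. The proof is Section 2. It works only with integer vectors and quotes no result other than the pigeonhole principle.

The idea is as follows. A splitting forces every lattice point close enough to a ray $\mathbb R_{\ge0}s$, with $s\in S$, to lie in $S$. If $s$ is long, some lattice point $u$ lies close to the segment $[0,s]$ and away from its ends. By symmetry, so does $s-u$. Hence $s=u+(s-u)$ is a sum of two shorter elements of $S$.

Section 3 is not needed for Theorem 1. It recovers the $F$-pure-regular and convex cone versions found in [DST]. It also proves an explicit bound on the generators (Theorem 4), which has no counterpart there.

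### Ideas taken from elsewhere

Implication (2) below appears, for the monoid of lattice points of a cone, in [DST, §3.3]; we prove it directly. Splitting a single interior monomial and bringing in Diophantine approximation are also ideas of [DST]. Diophantine approximation was used earlier for finite generation problems in birational geometry, for example in [BCHM] and [CL]. The pigeonhole step is Dirichlet's classical argument for simultaneous approximation.

## 2. Proof of Theorem 1

The group $S-S$ is free of finite rank, so we may identify it with $\mathbb Z^d$. We may assume $d\ge1$. Write $R=k[S]\subseteq k[\mathbb Z^d]$, with monomials $X^x$, and put $\|x\|=\max_i|x_i|$.

**Step 1: choose a monomial.** Let $E=\{-1,0,1\}^d$. Write each $\varepsilon\in E$ as $b_\varepsilon-c_\varepsilon$ with $b_\varepsilon,c_\varepsilon\in S$, and put $a=\sum_{\varepsilon\in E}c_\varepsilon\in S$. Then $a+E\subseteq S$. For a positive integer $n$, every integer vector of norm at most $n$ is a sum of $n$ elements of $E$. Therefore
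$$
na+r\in S\qquad\text{for all } r\in\mathbb Z^d \text{ with } \|r\|\le n. \tag{1}
$$

**Step 2: split it.** Let $\varphi$ split $X^a$ at level $q$. We claim that for $x\in\mathbb Z^d$,
$$
qx+a\in S\ \Longrightarrow\ x\in S. \tag{2}
$$
Suppose $qx+a\in S$, and write $x=b-c$ with $b,c\in S$. Then
$$
X^c\varphi(X^{qx+a})=\varphi(X^{qb+a})=X^b\varphi(X^a)=X^b .
$$
So $X^x=\varphi(X^{qx+a})\in R$, which proves (2).

Since $a\in S$, it follows from (2) that $qy\in S$ implies $y\in S$ for $y\in\mathbb Z^d$. Applying this $m$ times and then applying (2), we get
$$
q^m(qx+a)\in S\ \Longrightarrow\ x\in S\qquad(x\in\mathbb Z^d,\ m\ge0). \tag{3}
$$

**Step 3: decompose long elements.** Put $n=q^d$, and let $s\in S$ have $\|s\|\ge n$.

Reduce the $n+1$ vectors $0,s,2s,\dots,ns$ modulo $qn$ into the box $[0,qn)^d$. This box is a union of $q^d=n$ half-open cubes of side $n$, so two of the vectors land in the same cube. Subtracting them gives an integer $j$ and vectors $u,r\in\mathbb Z^d$ with
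$$
js=qn\,u+r,\qquad 1\le j\le n,\qquad \|r\|<n .
$$
Put $v=s-u$. Then
$$
qn\,u=js-r,\qquad qn\,v=(qn-j)s+r, \tag{4}
$$
and both $j$ and $qn-j$ lie in $\{1,\dots,qn-1\}$. Adding $na$ and using (1), we obtain
$$
\begin{aligned}
n(qu+a)&=js+(na-r)\in S,\\
n(qv+a)&=(qn-j)s+(na+r)\in S.
\end{aligned}
$$
By (3), both $u$ and $v$ lie in $S$.

Since $\|r\|<\|s\|$, each right-hand side in (4) has norm at most $(qn-1)\|s\|+\|r\|<qn\|s\|$. Hence $\|u\|<\|s\|$ and $\|v\|<\|s\|$.

So every $s\in S$ of norm at least $q^d$ is a sum of two elements of $S$ of smaller norm. By induction on the norm, $S$ is generated by its elements of norm less than $q^d$. There are finitely many of these, and the corresponding monomials generate $k[S]$ as a $k$-algebra. $\blacksquare$

## 3. Complements

### 3.1. Purity in place of splitting

A domain $R$ of characteristic $p$ is **$F$-pure-regular** [DS] if for every nonzero $h\in R$ there is $q=p^e>1$ such that the $R$-linear map $R\to R^{1/q}$, $1\mapsto h^{1/q}$, stays injective after tensoring with any $R$-module.

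**Corollary 2** (cf. [DST, §§3.3–3.4]). *Theorem 1 holds with "$F$-pure-regular" in place of "split-$F$-regular".*

*Proof.* The splitting was used only to prove (2). Apply the definition to $h=X^a$, and suppose that $qx+a\in S$, where $x=b-c$ with $b,c\in S$. Tensoring with $R/X^cR$ shows that
$$
R/X^cR\longrightarrow R/X^{qc}R,\qquad f\longmapsto f^qX^a,
$$
is injective. It sends the class of $X^b$ to the class of $X^{qc}X^{qx+a}$, which is zero. Thus $X^b\in X^cR$, that is, $x\in S$. $\blacksquare$

### 3.2. Cones

**Corollary 3** ([DST, §3.8]). *Let $\sigma\subseteq\mathbb R^d$ be a full-dimensional convex cone containing $0$, not assumed closed. If $k[\sigma\cap\mathbb Z^d]$ is split-$F$-regular, then $\sigma$ is closed and is generated by finitely many lattice vectors.*

*Proof.* By Theorem 1, the monoid $\sigma\cap\mathbb Z^d$ has finitely many generators. The cone $\tau\subseteq\sigma$ of their nonnegative linear combinations is closed, as every finitely generated cone is. Each rational point of $\sigma$ has a positive multiple in $\sigma\cap\mathbb Z^d$, so it lies in $\tau$. These points are dense in $\sigma$, because $\sigma$ is convex with nonempty interior. Hence $\sigma=\tau$. $\blacksquare$

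### 3.3. The size of the generators

Section 2 gives generators of norm less than $q^d$. A small variation gives the best possible exponent.

**Theorem 4.** *Let $d\ge1$ and $q=p^e>1$. Let $S\subseteq\mathbb Z^d$ be a submonoid. Suppose that $a+\{-1,0,1\}^d\subseteq S$ and that $X^a\in k[S]$ splits at level $q$. Then $S$ is generated by its elements of norm at most $q^{d-1}$.*

*For every such $d$ and $q$ with $q\ge3$, there is a pair $(S,a)$ satisfying these hypotheses for which every generating set of $S$ contains an element of norm $(q-2)^{d-1}$.*

*Proof.* The hypotheses give $S-S=\mathbb Z^d$, and (1) and (3) hold as before. We first show that for $x\in\mathbb Z^d$, $s\in S$ and real $t\ge0$,
$$
\|x-ts\|<1/q\ \Longrightarrow\ x\in S. \tag{5}
$$
The inequality is strict, so after perturbing $t$ we may assume that $t=i/q^{m+1}$ with integers $i,m\ge0$. Then $r=q^{m+1}x-is$ has norm less than $q^m$. By (1),
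$$
q^m(qx+a)=is+(q^ma+r)\in S,
$$
and (3) gives $x\in S$.

Now let $s\in S$ have norm $\ell>q^{d-1}$. One coordinate of $s/\ell$ is $\pm1$. For $i=0,1,\dots,q^{d-1}$, the fractional parts of the other coordinates of $is/\ell$ give a point of $[0,1)^{d-1}$. Divide this box into $q^{d-1}$ half-open cubes of side $1/q$. Two of the points lie in the same cube, so there are an integer $j$ with $1\le j\le q^{d-1}<\ell$ and a vector $u\in\mathbb Z^d$ such that
$$
\Bigl\|u-\frac j\ell\,s\Bigr\|=\Bigl\|(s-u)-\frac{\ell-j}{\ell}\,s\Bigr\|<\frac1q .
$$
By (5), both $u$ and $s-u$ lie in $S$. Moreover $\|u\|<j+1\le\ell$ and $\|s-u\|<\ell-j+1\le\ell$. Induction on the norm proves the upper bound.

For the example, define
$$
\lambda_1(x)=x_1,\qquad \lambda_i(x)=x_i-(q-2)x_{i-1}\quad(2\le i\le d).
$$
Then $\lambda=(\lambda_1,\dots,\lambda_d)$ is an automorphism of $\mathbb Z^d$. Put
$$
S=\lambda^{-1}(\mathbb Z_{\ge0}^d),\qquad a=\lambda^{-1}(q-1,\dots,q-1).
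$$
Since $|\lambda_i|\le q-1$ on $\{-1,0,1\}^d$, we have $a+\{-1,0,1\}^d\subseteq S$.

The ring $R=k[S]$ is a polynomial ring $k[y_1,\dots,y_d]$, and $X^a=(y_1\cdots y_d)^{q-1}$. The $q$-th root of this monomial belongs to a basis of the free $R$-module $R^{1/q}$, so $X^a$ splits at level $q$. Finally, every generating set of $S$ contains
$$
\lambda^{-1}(1,0,\dots,0)=\bigl(1,\ q-2,\ \dots,\ (q-2)^{d-1}\bigr),
$$
which has norm $(q-2)^{d-1}$. $\blacksquare$

## References

[BCHM] C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010), 405–468. arXiv:math/0610203.

[CL] P. Cascini and V. Lazić, *New outlook on the Minimal Model Program, I*, Duke Math. J. **161** (2012), 2415–2467. arXiv:1009.3188.

[DS] R. Datta and K. E. Smith, *Frobenius and valuation rings*, Algebra Number Theory **10** (2016), 1057–1090. arXiv:1507.06009.

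[DST] R. Datta, K. Schwede and K. Tucker, *Finite generation of split-$F$-regular monoid algebras*, arXiv:2402.16974 (2024).
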